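\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\Gal}{Gal}

\title{Sums of four cubes and nodal affine cubic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the four cubes problem in the classes $\pm4$ modulo $9$, where it is open. We prove that $2m$ is a sum of four integer cubes whenever the integer $m$ is a sum of two cubes of rational numbers with denominators prime to $3$. This covers, for example, every integer of the form $2ab(a+b)$. The solutions lie on hyperplane sections that have a node and whose boundary is a nodal cubic curve. To find them, we prove strong approximation for the level sets of a nodal ternary cubic form with real irrational tangents. All the results are unconditional. The problem for an arbitrary integer is not settled here.
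\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The four cubes problem asks whether the affine threefold
\[
X_n:\quad x_1^3+x_2^3+x_3^3+x_4^3=n
\]
has an integral point for every integer $n$. It was studied by Mordell \cite{Mor36} in 1936. In 1966, Dem'yanenko \cite{Dem} gave a positive answer for all $n\not\equiv\pm4\pmod 9$, using identities that write linear polynomials as sums of four cubes of polynomials.

The two remaining classes behave differently. If $n\equiv\pm4\pmod9$, then every integral point of $X_n$ is congruent to $\pm(1,1,1,1)$ modulo $3$. No identity is known for any arithmetic progression inside these classes, and identities of small degree were ruled out in work of Schinzel \cite{Sch}, Mordell \cite{Mor70}, and Cohn and Mordell \cite{CM}. On the analytic side, Davenport \cite{Dav} showed that almost all positive integers are sums of four positive cubes, and Br\"udern \cite{Bru} bounded the number of exceptions up to $N$ by $O(N^{37/42+\varepsilon})$. Such bounds do not decide the problem for a given integer, or for a sequence sparser than the bound.

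In this paper, we construct integral points in the open classes out of rational points on an elliptic curve. Our main result is the following.

\begin{thm}\label{thm:main}
Let $m$ be an integer that is a sum of two cubes of rational numbers with denominators prime to $3$. Then $2m$ is a sum of four integer cubes.
\end{thm}

Thus the denominators in a representation $2m=x^3+y^3+x^3+y^3$ can always be removed, provided that they are prime to $3$. The statement is new when $m\equiv\pm2\pmod9$. It settles the four cubes problem for all the values of a binary cubic form.

\begin{cor}\label{cor:form}
For all integers $a$ and $b$, the integer $2ab(a+b)$ is a sum of four integer cubes.
\end{cor}

These values lie in the open classes exactly when $a\equiv b\not\equiv0\pmod3$. For instance, $2a(a+1)\equiv4\pmod 9$ for every $a\equiv1\pmod3$.

Theorem \ref{thm:main} comes from a more precise result, which also applies to some odd $n$. For $P=(x,y)\in\Q^2$ and a prime $\ell$, write $\|P\|_\ell=\max(|x|_\ell,|y|_\ell)$.

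\begin{thm}\label{thm:dense}
Let $n\equiv\pm4\pmod9$, and let $E$ be the elliptic curve $x^3+y^3=n/2$ with origin $[1:-1:0]$. Suppose that there are points $P_1,P_2\in E(\Q)$ of infinite order, possibly equal, such that
\begin{enumerate}[label=(\roman*)]
\item $\|P_1\|_3\le1$ and $\|P_2\|_3\le1$;
\item $\|P_1\|_7=\|P_2\|_7$;
\item $n$ is even, or $\|P_1\|_2\ne\|P_2\|_2$.
\end{enumerate}
Then $X_n(\Z)$ is Zariski dense in $X_n$.
\end{thm}

We stress that this falls short of the full four cubes conjecture. The method needs a rational point on $E$, and it needs conditions (i) and (iii); see Remark \ref{rem:limits}.

The proof uses the hyperplane tangent to $X_n$ at the rational point $(P_1,P_2)$. It cuts out a cubic surface with a node, which is therefore rational. Since $P_1$ and $P_2$ lie on the same curve $E$, the boundary of this surface is nodal as well. When the tangents at the node of the boundary are defined over a real quadratic field, we can apply the following theorem.

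\begin{thm}\label{thm:SA}
Let $f\in\Q[u,v]$ be an indefinite quadratic form that is irreducible over $\Q$, and let $g\in\Q[u,v]$ be a cubic form that is not divisible by $f$. Then for every $c\in\Q^\times$, the affine surface
\[
t\,f(u,v)+g(u,v)=c
\]
satisfies strong approximation off $\infty$.
\end{thm}

The proof of Theorem \ref{thm:SA} draws on several known ideas. Harpaz \cite[\S4]{Har} used split primes and units in a real quadratic field to obtain a Zariski dense set of integral points on a log K3 surface. Solving congruences by means of units is central in the work on division chains and on $\mathrm{SL}_2$ of Cooke and Weinberger \cite{CW}, Vsemirnov \cite{Vse}, and Morgan, Rapinchuk and Sury \cite{MRS}. The use of a real place to correct a quadratic symbol is as in Bass, Milnor and Serre \cite{BMS}. We avoid Artin's primitive root conjecture by the method of Gupta and Murty \cite{GM}, applied to a group of rank $7$ supported at auxiliary primes. The units then restore integrality at those primes.

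\medskip
\noindent\textbf{Notation.} A variety $Y$ over $\Q$ satisfies \emph{strong approximation off $\infty$} if $Y(\Q)$ is dense in the space of its points over the finite ad\`eles. For a quadratic field $K$, we write $\OO$ for its ring of integers, $\xi\mapsto\bar\xi$ for conjugation, and $\Nm$ and $\Tr$ for the norm and the trace. We put $K_p=K\otimes\Q_p$ and $\OO_p=\OO\otimes\Z_p$. The Hilbert symbol at a place $v$ of $\Q$ is $(\ ,\ )_v$. Finally, $F(x)=x_1^3+x_2^3+x_3^3+x_4^3$.

\section{Strong approximation for nodal cubic forms}

In this section, we prove Theorem \ref{thm:SA}. Throughout, $K$ is a real quadratic field of discriminant $D$. We first find primes modulo which seven given elements generate all the squares (Lemma \ref{lem:sieve}), and compute a quadratic character by reciprocity (Lemma \ref{lem:recip}).

\subsection{Preliminaries}
We use the following case of a theorem of Murty and Murty.

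\begin{thm}[{\cite[Theorem 7.3]{MM}}]\label{thm:MM}
Let $L/\Q$ be a finite Galois extension, unramified at the primes not dividing $M$. Fix a conjugacy class of $\Gal(L/\Q)$ that meets an abelian subgroup of index at most $2$. Let $\mathcal P$ be the set of primes with this Frobenius class, and let $\kappa>0$ be its density. Then
\[
\sum_{\substack{d\le x^{1/3}\\ (d,M)=1}}
\left|\#\{q\in\mathcal P: q\le x,\ q\equiv1\bmod d\}-\frac{\kappa\,\pi(x)}{\varphi(d)}\right|
\ll\frac{x}{(\log x)^3}.
\]
\end{thm}

The next lemma follows the method of \cite{GM}. The count at the end of its proof is due to Matthews \cite{Mat}.

\begin{lem}\label{lem:sieve}
Let $M$ be a positive integer divisible by $4$ and by the primes dividing $D$. Let $\mathcal C$ be a narrow ray class of $K$ modulo $M$. Suppose that $(q-1)/2$ is prime to $M$ whenever $q$ is the norm of a prime of degree one in $\mathcal C$. Let $\rho_1,\dots,\rho_7\in\OO$ be nonzero and multiplicatively independent. Then there is a prime $\fq\in\mathcal C$ of degree one such that the $\rho_i$ are prime to $\Nm\fq$ and generate a subgroup of $(\OO/\bar\fq)^\times$ containing all the squares.
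\end{lem}

\begin{proof}
Let $L$ be the narrow ray class field of $K$ modulo $M$. It is Galois over $\Q$, and $\Gal(L/K)$ is abelian of index $2$. The norms of the primes of degree one in $\mathcal C$ are the primes whose Frobenius class contains the Artin symbol of $\mathcal C$. Hence Theorem \ref{thm:MM} applies to the set $\mathcal P$ of these norms.

We sift the integers $q-1$, for $q\in\mathcal P$ and $q\le x$, by the primes below $x^{1/7}$ that do not divide $M$. The level of distribution is $x^{1/3}$, and $7/3>2$. The lower bound of the linear sieve \cite[Chapters 11 and 12]{FI}, together with the hypothesis on $\mathcal C$, gives $\gg x/(\log x)^2$ primes $q\in\mathcal P$ with $q\le x$ such that $(q-1)/2$ has no prime factor below $x^{1/7}$. We discard the finitely many $q$ that are not prime to all the $\rho_i$.

Let $\fq\in\mathcal C$ lie above such a prime $q$. Suppose that the subgroup generated by the $\rho_i$ modulo $\bar\fq$ does not contain all the squares. Its index then has an odd prime factor, so its order is at most $y:=x^{6/7}$. There are more than $y$ exponent vectors $(a_i)$ with $0\le a_i\le y^{1/7}$, so two of the products $\prod\rho_i^{a_i}$ agree modulo $\bar\fq$. Therefore $\bar\fq$ divides
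\[
\prod_{b_i>0}\rho_i^{b_i}-\prod_{b_i<0}\rho_i^{-b_i}
\]
for some nonzero $(b_i)\in\Z^7$ with all $|b_i|\le y^{1/7}$. There are $O(y)$ such elements. Each of them is nonzero and has $O(y^{1/7})$ prime factors. This accounts for only $O(y^{8/7})=O(x^{48/49})$ primes $q$, so the lemma follows on taking $x$ large.
\end{proof}

For a place $v$ of $\Q$ and an invertible $\alpha\in K\otimes\Q_v$ of nonzero trace, put
\[
s_v(\alpha):=(\Tr\alpha,\,-D\Nm\alpha)_v.
\]
This is a locally constant function of $\alpha$.

\begin{lem}\label{lem:recip}
Let $\Sigma$ be a finite set of primes containing those that divide $2D$, and let $q=\fq\bar\fq\notin\Sigma$ be a split prime. Let $\alpha\in K^\times$ be totally positive or totally negative. Suppose that the part of the ideal $(\alpha)$ prime to $\Sigma$ is $\fq$. Then the quadratic character of $\alpha$ modulo $\bar\fq$ is
\[
\operatorname{sign}(\Tr\alpha)\prod_{p\in\Sigma}s_p(\alpha).
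\]
\end{lem}

\begin{proof}
Let $p\notin\Sigma\cup\{q\}$, so that $p$ is odd and $-D\Nm\alpha\in\Z_p^\times$. If $\Tr\alpha\in\Z_p^\times$, then $s_p(\alpha)=1$. Otherwise, the identity
\[
-4D\Nm\alpha=\bigl(\sqrt D(\alpha-\bar\alpha)\bigr)^2-D(\Tr\alpha)^2
\]
shows that $-D\Nm\alpha$ is a square in $\Q_p$, and again $s_p(\alpha)=1$.

At $q$, we have $v_q(\Nm\alpha)=1$ and $\Tr\alpha\equiv\alpha\not\equiv0\pmod{\bar\fq}$. Hence $s_q(\alpha)$ is the quadratic character of $\alpha$ modulo $\bar\fq$. Finally, $s_\infty(\alpha)=\operatorname{sign}(\Tr\alpha)$ because $-D\Nm\alpha<0$. The lemma now follows from Hilbert reciprocity.
\end{proof}

\subsection{Proof of Theorem \ref{thm:SA}}
Let $K$ be the splitting field of $f$. We identify $(u,v)\in\Q^2$ linearly with an element $\xi\in K$, so that $f$ is a multiple of $\Nm\xi$. Every binary cubic form is the sum of a form $\Tr(\gamma\xi^3)$, with $\gamma\in K$, and a multiple of $\Nm\xi$. For $g$ we have $\gamma\neq0$. After a linear change of variables, the surface therefore becomes
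\[
Y:\quad t\Nm\xi+\Tr(\delta\xi^3)=1
\]
with $\delta\in K^\times$. By rescaling $\xi$ and $t$, we may assume that $\Nm\delta>0$. The surface $Y$ is smooth and irreducible, so its open subset $\Nm\xi\ne0$ is dense in each $Y(\Q_p)$. We identify this subset with $K_p^\times$.

Let $\Sigma$ be a finite set of primes that contains those dividing $6D$ and those at which $\delta$ is not a unit. For $p\notin\Sigma$, we say that $\xi\in K_p^\times$ is \emph{good} if $\xi\in\OO_p$ and $(1-\Tr(\delta\xi^3))/\Nm\xi\in\Z_p$. This is an open condition, and units are good. If $p=\fp\bar\fp$ splits, then $\xi$ is also good whenever
\begin{equation}\label{eq:good}
v_\fp(\xi)=j\ge0,\qquad v_{\bar\fp}(\xi)=0,\qquad \delta\xi^3\equiv1\pmod{\bar\fp^{\,j}}.
\end{equation}
Indeed, in that case $v_{\bar\fp}(\Nm\xi)=j$ and $\bar\delta\bar\xi^3\equiv0\pmod{\bar\fp^{\,j}}$.

Let $W_p\subset K_p^\times$ be a nonempty open set for each $p\in\Sigma$. We must find $\xi\in K^\times$ that lies in $W_p$ for $p\in\Sigma$ and is good at all other primes. We are free to enlarge $\Sigma$, as long as the new sets $W_p$ consist of good elements.

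Call a prime $r\notin\Sigma$ \emph{auxiliary} if $r\equiv2\pmod3$ and $r=\fr\bar\fr$ splits in $K$. There are infinitely many such primes, since $K$ is real. We write $K_r=K_\fr\times K_{\bar\fr}=\Q_r\times\Q_r$. Cubing is bijective on $\Z_r^\times$, so there is a unique $\theta_r\in\Z_r^\times$ with $\delta\theta_r^3=1$ in $K_{\bar\fr}$. By \eqref{eq:good}, the element $(z,\theta_r)$ is good for every nonzero $z\in\Z_r$.

\medskip
\noindent\textbf{Step 1: normalizing the local points.}
We claim that, after enlarging $\Sigma$, there are $\xi_p\in W_p$ for $p\in\Sigma$ such that
\begin{equation}\label{eq:norm}
\Nm\xi_p/n_0\equiv-1\pmod{4p\Z_p}
\qquad\text{and}\qquad \Tr(\delta\xi_p)\ne0,
\end{equation}
where $n_0:=\prod_{p\in\Sigma}p^{v_p(\Nm\xi_p)}$.

Start with any $\xi_p\in W_p$. Put $M_0=8\prod_{p\in\Sigma}p$, and let $\nu\in(\Z/M_0)^\times$ be the class with local components $\Nm\xi_p/n_0$. If $\chi$ is the quadratic character of $K$, then
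\[
\chi(\nu)=\prod_{p\in\Sigma}(\Nm\xi_p/n_0,D)_p=\prod_{p\in\Sigma}(n_0,D)_p=1,
\]
and also $\chi(-1)=1$. If $\nu\equiv1\pmod3$, choose one prime congruent to $-\nu$ modulo $M_0$. If $\nu\equiv2\pmod3$, choose two distinct primes, congruent to $\nu$ and to $-1$ modulo $M_0$. In both cases the chosen primes are auxiliary, and their product $R$ is congruent to $-\nu$.

Add each chosen prime $r$ to $\Sigma$. Let $W_r$ be the set of good elements, and put $\xi_r=(rz_r,\theta_r)$ with $z_r\in\Z_r^\times$. This replaces $n_0$ by $n_0R$, so the congruence in \eqref{eq:norm} now holds at the old primes. It holds at the new primes for a suitable choice of the $z_r$. A small perturbation makes the traces nonzero, which proves the claim.

\medskip
\noindent\textbf{Step 2: a group of rank $7$.}
Choose a positive integer $M_1$, with set of prime divisors $\Sigma$, such that $\xi_p(1+M_1\OO_p)\subset W_p$ for all $p\in\Sigma$. Choose distinct auxiliary primes $r_i=\fr_i\bar\fr_i$ for $1\le i\le7$, and put $\Sigma'=\Sigma\cup\{r_1,\dots,r_7\}$. For each $i$, choose $z_i\in\Z_{r_i}^\times$ such that $\xi_{r_i}:=(z_i,\theta_{r_i})$ satisfies \eqref{eq:norm}.

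Since $K$ is real, there is a unit $\epsilon\in\OO^\times$ of infinite order with $\epsilon\equiv1\pmod{M_1r_1\cdots r_7}$. Put $e_i=v_{\bar\fr_i}(\epsilon-1)\ge1$. As $r_i$ is odd, the image of $\epsilon$ in $K_{\bar\fr_i}$ topologically generates $1+r_i^{e_i}\Z_{r_i}$.

Ray class groups are finite, so some positive power of $\fr_i$ has a generator $\rho_i$ with
\begin{equation}\label{eq:rho}
\rho_i\equiv1\pmod{M_1\bar\fr_1^{\,e_1}\cdots\bar\fr_7^{\,e_7}}.
\end{equation}
The elements $\rho_1,\dots,\rho_7$ are multiplicatively independent.

\medskip
\noindent\textbf{Step 3: the choice of a large prime.}
Choose a multiple $M$ of $4M_1\prod r_i^{e_i}$, with set of prime divisors $\Sigma'$, such that for each $p\in\Sigma'$ the function $s_p(\delta\xi)$ is defined and constant on $\xi_p(1+M\OO_p)$. Let $\sigma=\pm1$ be the product of these constants. By weak approximation, there is $\xi_*\in K^\times$ such that
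\begin{equation}\label{eq:star}
\xi_*\in\xi_p(1+M\OO_p)\ \text{ for all }p\in\Sigma',
\qquad \sigma\delta\xi_*\ \text{ is totally positive.}
\end{equation}
Let $\mathfrak b$ be the part of $(\xi_*)$ prime to $M$, and let $\mathcal C$ be its narrow ray class modulo $M$.

Let $\fq\in\mathcal C$ be a prime of degree one, of norm $q$. Write $\fq=\lambda\mathfrak b$, where $\lambda$ is totally positive and congruent to $1$ modulo $M$, and put $\xi_0=\lambda\xi_*$. Then $\xi_0$ also satisfies \eqref{eq:star}, and the part of $(\xi_0)$ prime to $M$ is $\fq$. Since $\Nm\delta>0$, we have $\Nm\xi_0=n_0q$. By \eqref{eq:norm}, it follows that
\begin{equation}\label{eq:q}
q\equiv-1\pmod4,\qquad q\equiv-1\pmod p\quad\text{for all }p\in\Sigma'.
\end{equation}
Hence Lemma \ref{lem:sieve} applies to $\mathcal C$. We fix $\fq$ as in that lemma, and we fix the corresponding $\xi_0$.

By Lemma \ref{lem:recip}, the quadratic character of $\delta\xi_0$ modulo $\bar\fq$ is $\sigma\cdot\sigma=1$. Thus $\delta\xi_0^3$ is a nonzero square modulo $\bar\fq$. As $q\equiv2\pmod3$, cubing permutes the nonzero squares. By the choice of $\fq$, there are therefore integers $j_i\ge0$ such that
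\[
\xi_1:=\xi_0\rho_1^{j_1}\cdots\rho_7^{j_7}
\quad\text{satisfies}\quad \delta\xi_1^3\equiv1\pmod{\bar\fq}.
\]

\medskip
\noindent\textbf{Step 4: integrality at the auxiliary primes.}
Put $k_i=v_{\fr_i}(\xi_1)\ge0$. By \eqref{eq:rho} and \eqref{eq:star}, the image of $\delta\xi_1^3$ in $K_{\bar\fr_i}$ lies in $1+r_i^{e_i}\Z_{r_i}$. By \eqref{eq:q}, the prime $r_i$ does not divide $3(q-1)$, so this group is topologically generated by $\epsilon^{3(q-1)}$. The congruence
\[
\delta\xi_1^3\,\epsilon^{3(q-1)j}\equiv1\pmod{\bar\fr_i^{\,k_i}}
\]
thus holds for all $j$ in some residue class modulo a power of $r_i$. By the Chinese remainder theorem, one integer $j$ works for every $i$.

Put $\xi=\xi_1\epsilon^{(q-1)j}$. Then $\xi\in W_p$ for $p\in\Sigma$, because $\epsilon$ and the $\rho_i$ are congruent to $1$ modulo $M_1$. It satisfies \eqref{eq:good} at each $r_i$ by the choice of $j$, and at $q$ because $\epsilon^{q-1}\equiv1\pmod{\bar\fq}$. At every other prime it is a unit. This completes the proof. \hfill\qed

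\section{The hyperplane sections}\label{sec:sections}

In this section, we describe the hyperplane sections of $X_n$ attached to pairs of points of $E$. We show that their six lines through the node can be made Galois general (Proposition \ref{prop:general}), and that they have integral points everywhere locally (Proposition \ref{prop:local}). Throughout, $n\equiv\pm4\pmod9$ and $m=n/2\in\Q$.

\subsection{Equations}
Let $P_1=(p_1,p_2)$ and $P_2=(p_3,p_4)$ be points of infinite order on $E:x^3+y^3=m$. The points with $xy=0$ or $x=y$ are torsion. Hence the $p_i$ are nonzero, $p_1\neq p_2$ and $p_3\neq p_4$. The point $\mathbf p=(p_1,p_2,p_3,p_4)$ lies on $X_n$, and its tangent hyperplane cuts out the surface
\[
S:\quad F(x)=n,\qquad \sum_{i=1}^4p_i^2x_i=n.
\]
Put $w_i=p_i^3$, so that $w_1+w_2=w_3+w_4=m$, and put
\[
A=w_1w_2,\qquad B=w_3w_4,\qquad \alpha=w_2-w_1,\qquad \beta=w_4-w_3.
\]
These four numbers are nonzero. The linear map
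\[
\Lambda(t,u,v)=\bigl(p_1(t+w_2u),\ p_2(t-w_1u),\ p_3(-t+w_4v),\ p_4(-t-w_3v)\bigr)
\]
is an isomorphism onto the subspace $\sum p_i^2x_i=0$. Expanding the cubes gives, for $y=(t,u,v)$,
\begin{equation}\label{eq:QC}
F(\mathbf p+\Lambda y)-n=m\bigl(Q(y)+C(y)\bigr),
\end{equation}
where
\[
Q=6t^2+3Au^2+3Bv^2,\qquad C=3t(Au^2-Bv^2)+A\alpha u^3+B\beta v^3.
\]
The terms in $t^3$ have cancelled, so the boundary curve $C=0$ has a node at $[1:0:0]$. The form $Au^2-Bv^2$ does not divide $A\alpha u^3+B\beta v^3$. Hence Theorem \ref{thm:SA} applies to $C$ as soon as $p_1p_2p_3p_4$ is positive and not a square.

The form $Q$ is nondegenerate, and it does not divide $C$, which is linear in $t$. Therefore $S$ is geometrically integral. By \eqref{eq:QC}, the formula
\begin{equation}\label{eq:phi}
\phi(y)=\mathbf p-\frac{Q(y)}{C(y)}\,\Lambda y
\end{equation}
defines a birational morphism $\PP^2\setminus\{C=0\}\to S$, inverse to the projection from $\mathbf p$. We let
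\[
Z=\{Q=C=0\}\subset\PP^2.
\]
This scheme has degree $6$, and it parametrizes the lines of $S$ through $\mathbf p$.

\subsection{The Galois action on the six lines}
We first regard $Z$ as a scheme over the function field $k=\Q(E\times E)$.

\begin{lem}\label{lem:monodromy}
The scheme $Z$ is \'etale over $k$, and its splitting field has Galois group $S_6$. There is a prime divisor of $E\times E$ whose inertia groups are generated by transpositions.
\end{lem}

\begin{proof}
It suffices to work over $\overline\Q$. Let $\widetilde E\to E$ be the double cover obtained by adjoining $\sqrt{xy}$. Over $\widetilde E\times\widetilde E$, put $U=\sqrt A\,u$ and $V=\sqrt B\,v$. Then $Z$ is given by
\[
2t^2+U^2+V^2=0,\qquad 3t(U^2-V^2)+aU^3+bV^3=0.
\]
Here $a=\alpha/\sqrt A$ and $b=\beta/\sqrt B$ are nonconstant functions on the two factors, since $a^2=m^2/A-4$ and $b^2=m^2/B-4$.

Let $\Gamma$ be the conic defined by the first equation, and consider the morphism
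\[
\psi=[\,3t(U^2-V^2):U^3:V^3\,]\colon\Gamma\longrightarrow\PP^2.
\]
The two points of $\Gamma$ with $U=0$ have different images, so each is the only point of its fibre. At such a point, the two affine coordinates of $\psi$, centred at the image, vanish to orders $2$ and $3$. The degree of $\psi$ onto its image divides both orders. Hence $\psi$ is birational onto a plane sextic.

Thus $Z$ is the section of an irreducible plane sextic by the line with coefficients $(1,a,b)$. Its splitting field $\mathcal L$ over $\overline\Q(a,b)$ has group $S_6$, and the inertia groups above the dual curve $\Delta$ are generated by transpositions \cite[Chapter III, \S1]{ACGH}. The curve $\Delta$ is irreducible and is not a line.

The maps from $\widetilde E\times\widetilde E$ to $E\times E$ and to $\PP^1_a\times\PP^1_b$ are products of finite maps of curves. They are therefore \'etale at the generic point of every curve that is neither horizontal nor vertical, and in particular above the generic point of $\Delta$. It follows that $\mathcal L\cap\overline\Q(\widetilde E\times\widetilde E)$ is unramified above $\Delta$. This field is then fixed by all transpositions, so it equals $\overline\Q(a,b)$. Hence the Galois group is $S_6$ over $\widetilde E\times\widetilde E$, and so also over $E\times E$. The image in $E\times E$ of a curve above $\Delta$ has the required inertia groups.
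\end{proof}

We specialize using a form of Hilbert's irreducibility theorem due to Corvaja, Demeio, Javanpeykar, Lombardo and Zannier.

\begin{thm}[{\cite[Theorem 1.3]{CDJLZ}}]\label{thm:HIT}
Let $\mathcal A$ be an abelian variety over $\Q$, and let $\Omega\subset\mathcal A(\Q)$ be a Zariski dense subgroup. Let $Y_i\to\mathcal A$ be finitely many finite surjective ramified morphisms, with each $Y_i$ normal and integral. Then there is a coset of a finite index subgroup of $\Omega$ in which no point is the image of a rational point of any $Y_i$.
\end{thm}

\begin{prop}\label{prop:general}
Suppose that some pair $(P_1,P_2)$ satisfies the hypotheses of Theorem \ref{thm:dense}. Then infinitely many such pairs have the following further properties.
\begin{enumerate}[label=(\alph*)]
\item The number $p_1p_2p_3p_4$ is positive and is not a square.
\item The scheme $Z$ is \'etale over $\Q$, and its splitting field has Galois group $S_6$.
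\end{enumerate}
\end{prop}

\begin{proof}
The group $E(\Q_\ell)$ is profinite, and $\|\cdot\|_\ell$ is locally constant on its affine part. We can therefore choose $N\ge1$ such that adding multiples of $NP_i$ to $P_i$ does not change $\|P_i\|_\ell$ for $\ell=2,3,7$. The subgroup $\Omega=\Z NP_1\times\Z NP_2$ is Zariski dense in $E\times E$. Every pair in $(P_1,P_2)+\Omega$ satisfies the hypotheses of Theorem \ref{thm:dense}.

For a proper subgroup $H\subset S_6$, let $Y_H$ be the normalization of $E\times E$ in the subfield fixed by $H$ of the splitting field in Lemma \ref{lem:monodromy}. This cover is ramified, since $H$ omits some transposition. The double cover obtained by adjoining $\sqrt{p_1p_2p_3p_4}$ is ramified too. Apply Theorem \ref{thm:HIT} to all these covers, translated by $-(P_1,P_2)$. We obtain a translate $\Omega'\subset(P_1,P_2)+\Omega$ of a finite index subgroup of $\Omega$, no point of which lifts to any of the covers.

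At each point of $\Omega'$, the number $p_1p_2p_3p_4$ is not a square. Moreover, (b) holds at each point of $\Omega'$ in the dense open subset over which $Z$ is \'etale. Finally, $E(\R)$ is a circle, so $\Omega'$ is dense in $E(\R)\times E(\R)$. Infinitely many of its points therefore lie in that open subset and have $p_1p_2p_3p_4>0$.
\end{proof}

\subsection{Local integral points}

\begin{prop}\label{prop:local}
Suppose that $v_\ell(m)\le2$ for every prime $\ell$, and that $(P_1,P_2)$ satisfies the hypotheses of Theorem \ref{thm:dense}. Then for every prime $\ell$ there is $y_\ell\in\Q_\ell^3$ with $C(y_\ell)\ne0$ and $\phi(y_\ell)\in\Z_\ell^4$.
\end{prop}

\begin{proof}
First let $\ell=3$. The $p_i$ are $3$-integral and $m\equiv\pm2\pmod9$, so they are all units. Thus $Q/3$ is a diagonal ternary form with unit coefficients, and the conic $Q=0$ has infinitely many $\Q_3$-points. We take for $y_3$ one of them that is not in $Z$. Then $\phi(y_3)=\mathbf p\in\Z_3^4$.

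Now let $\ell\ne3$. Write $\|P_i\|_\ell=\ell^{e_i}$. We have $e_i\ge0$ because $v_\ell(m)\le2$. By symmetry we may assume that $e:=e_1\ge e_2$. Put $\pi_i=\ell^ep_i$. The hyperplane has the equation
\begin{equation}\label{eq:hyp}
\sum\pi_i^2x_i=\ell^{2e}n,
\end{equation}
where the $\pi_i$ are $\ell$-integral and not all divisible by $\ell$. It suffices to find a common solution of \eqref{eq:hyp} and $F(x)=n$ over $\F_\ell$ at which the Jacobian has rank $2$. Indeed, Hensel's lemma then gives a smooth point in $S(\Z_\ell)$. Since $S$ is geometrically integral, there are nearby points $\mathbf p+\Lambda y\in S(\Z_\ell)$ with $C(y)\neq0$, and such a point equals $\phi(y)$.

\medskip
\noindent\textbf{Case 1: $\ell=2$.}
Let $\pi\in\F_2^4$ be the reduction of $(\pi_i)$. If $n$ is odd, then $e_1>e_2$ by (iii), so $e\geq1$ and $\pi\ne(1,1,1,1)$. For either parity of $n$, the equations over $\F_2$ are $\sum\pi_ix_i=0$ and $\sum x_i=n$, and they have at least four solutions. The Jacobian has rank $2$ at any solution other than $0$ and $\pi$.

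\medskip
\noindent\textbf{Case 2: $\ell\ge5$, $e_1=e_2=0$ and $\ell\nmid n$.}
On the subspace $\sum p_i^2z_i=0$ of $\F_\ell^4$ we have
\[
F(\mathbf p+\lambda z)-n=3\lambda^2\sum p_iz_i^2+\lambda^3F(z).
\]
The form $\sum p_iz_i^2$ is nonzero on this subspace, since its value at $(p_1,p_2,-p_3,-p_4)$ is $n$. The form $F$ is nonzero on it because $F$ is irreducible. Their product is a nonzero ternary form of degree $5$. It cannot vanish on all of $\PP^2(\F_\ell)$, as it would then vanish at $\ell+1>5$ points of every rational line and so be divisible by all of them. Choose $z$ at which the product is nonzero. The cubic in $\lambda$ then has a simple root, which gives the required point.

\medskip
\noindent\textbf{Case 3: $\ell\ge5$, $e_1=e_2$, and $e>0$ or $\ell\mid n$.}
The right-hand side of \eqref{eq:hyp} vanishes in $\F_\ell$. Moreover, $\mu:=\pi_1^3=-\pi_2^3$ and $\mu':=\pi_3^3=-\pi_4^3$ are nonzero in $\F_\ell$. For $u,v\in\F_\ell$, the point
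\[
x=\bigl(\pi_1(u+\mu'),\ \pi_2(u-\mu'),\ \pi_3(v-\mu),\ \pi_4(v+\mu)\bigr)
\]
satisfies \eqref{eq:hyp}, and
\[
F(x)=6\mu\mu'(u^2-v^2)+2\mu\mu'(\mu'^2-\mu^2).
\]
The form $u^2-v^2$ takes every value at some point $(u,v)\ne(0,0)$, where its differential is nonzero. This gives the required point.

\medskip
\noindent\textbf{Case 4: $\ell\ge5$ and $e_1>e_2$.}
By (ii), we have $\ell\ne7$. Equation \eqref{eq:hyp} reduces to $\pi_1^2x_1+\pi_2^2x_2=0$. We take $x=(0,0,x_3,x_4)$, where $(x_3,x_4)\ne(0,0)$ and $x_3^3+x_4^3=n$. If $\ell\mid n$, then $(1,-1)$ is such a pair. If $\ell\nmid n$, then one exists for $\ell=5$ because cubing is bijective, and for $\ell\ge11$ by Hasse's bound, since $\ell+1-2\sqrt\ell>3$.
\end{proof}

\section{Integral points on the four cubes threefold}

In this section, we combine Theorem \ref{thm:SA} with the results of \S\ref{sec:sections}. The remaining task is to place the local points $y_\ell$ on a single level set of $C$, and this is where the Galois action on $Z$ is used.

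\subsection{Proof of Theorem \ref{thm:dense}}
Suppose that $\ell^3\mid n$ for an odd prime $\ell$, or that $\ell=2$ and $16\mid n$. Replacing $n$ by $n/\ell^3$ and $P_i$ by $P_i/\ell$ preserves the hypotheses, and the conclusion for $n/\ell^3$ implies that for $n$. We may therefore assume that $v_\ell(m)\le2$ for all $\ell$.

Let $(P_1,P_2)$ be a pair given by Proposition \ref{prop:general}. We show that $S(\Z)$ is Zariski dense in $S$. Choose a finite set of primes $\Sigma$, containing $2$ and $3$, such that for $\ell\notin\Sigma$ the $p_i$ are $\ell$-adic units and the curves $Q=0$ and $C=0$ meet transversally modulo $\ell$. For $\ell\in\Sigma$, let $y_\ell$ be as in Proposition \ref{prop:local}. Put
\[
c_0=\prod_{\ell\in\Sigma}\ell^{v_\ell(C(y_\ell))},\qquad N=3\prod_{\ell\in\Sigma}\ell,
\]
and let $b\in(\Z/N)^\times$ be the class with local components $C(y_\ell)/c_0$. Note that $1+N\Z_\ell$ consists of cubes for each $\ell\in\Sigma$.

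Let $L\subset\Q(\zeta_N)$ be the subfield fixed by the cubes in $(\Z/N)^\times$. Since $S_6$ has no quotient of order $3$, the field $L$ is linearly disjoint from the splitting field of $Z$. By Chebotarev's theorem, there is a prime $q\notin\Sigma$ such that $Z(\Q_q)\neq\emptyset$ and $q/b$ is a cube modulo $N$. Put $c=c_0q$, and let $Y$ be the affine surface $C(y)=c$. We specify a nonempty open subset of $Y(\Q_\ell)$ on which $\phi$ is integral, for each prime $\ell$.

\begin{enumerate}[itemsep=3pt]
\item Let $\ell\in\Sigma$. Then $c/C(y_\ell)$ is a cube in $\Q_\ell$, so we can rescale $y_\ell$ to lie on $Y$. This does not change $\phi(y_\ell)$. We take a small neighbourhood of this point.
\item Let $\ell=q$, and let $z\in\Z_q^3$ be a primitive vector representing a point of $Z$. The gradient of $C$ at $z$ is nonzero modulo $q$, so by Hensel's lemma there are points $y\in Y(\Z_q)$ with $y\equiv z\pmod q$. At all these points $q\mid Q(y)$ and $v_q(C(y))=1$, so $\phi(y)\in\Z_q^4$.
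\item Let $\ell\notin\Sigma\cup\{q\}$. We take $Y(\Z_\ell)$, on which $\phi$ is integral because $c$ is a unit. It contains a point with $(u,v)=(1,0)$, since $3A$ is a unit.
\end{enumerate}

The product of these sets is a nonempty open set of finite adelic points of $Y$. By Proposition \ref{prop:general}(a), Theorem \ref{thm:SA} applies to $Y$. The rational points in this open set are thus dense in it, and hence Zariski dense in $Y$. Their images under the dominant morphism $\phi\colon Y\to S$ lie in $S(\Z)$. So $S(\Z)$ is Zariski dense in $S$.

The surface $S$ determines the numbers $p_i^2$. Proposition \ref{prop:general} therefore gives infinitely many distinct surfaces contained in the Zariski closure of $X_n(\Z)$. As $X_n$ is an irreducible threefold, this closure is $X_n$. \hfill\qed

\subsection{Proof of Theorem \ref{thm:main}}
If $2m\not\equiv\pm4\pmod9$, the result is Dem'yanenko's theorem \cite{Dem}. Suppose then that $m\equiv\pm2\pmod9$, and let $P=(x,y)$ be a $3$-integral rational point on $x^3+y^3=m$. We have $xy\ne0$, since $m$ is not a cube modulo $9$.

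If $P$ has infinite order, we apply Theorem \ref{thm:dense} with $n=2m$ and $P_1=P_2=P$. It is classical that the rational torsion of $x^3+y^3=m$ has order at most $3$, and that its nonzero points satisfy $xy=0$ or $x=y$. So if $P$ is torsion, then $m=2x^3$. In that case $x$ is an integer and $2m=4x^3$. \hfill\qed

\subsection{Proof of Corollary \ref{cor:form}}
Put $m=ab(a+b)$. If $3\mid m$, the result follows from \cite{Dem}. Otherwise $a\equiv b\not\equiv0\pmod3$, so that $v_3(a^2+ab+b^2)=1$. A classical identity gives $x^3+y^3=m$ for
\[
x=\frac{a^3+6a^2b+3ab^2-b^3}{3(a^2+ab+b^2)},\qquad
y=\frac{b^3+6ab^2+3a^2b-a^3}{3(a^2+ab+b^2)}.
\]
The sum $x+y=3m/(a^2+ab+b^2)$ is a $3$-adic unit, and so $3xy=(x+y)^2-m/(x+y)$ is $3$-integral. If $x$ or $y$ were not $3$-integral, both would have negative valuation and we would have $v_3(3xy)<0$. Hence both are $3$-integral, and Theorem \ref{thm:main} applies. \hfill\qed

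\begin{rem}
Let $n\equiv\pm4\pmod9$. The node of the hyperplane section cannot be taken at infinity. Indeed, the tangent hyperplane at a rational point at infinity is $\sum a_i^2x_i=0$, where $a\in\Z^4$ is primitive and $F(a)=0$. Reducing $F(a)=0$ modulo $9$ shows that exactly two or four of the $a_i$ are prime to $3$. So this hyperplane contains no point congruent to $\pm(1,1,1,1)$ modulo $3$. Every rational line on which $F$ has degree at most one lies in such a hyperplane. This recovers the known fact that identities in linear polynomials miss the classes $\pm4$.
\end{rem}

\begin{rem}\label{rem:limits}
Conditions (i) and (iii) of Theorem \ref{thm:dense} are necessary for $S$ to have an integral point. If (i) fails, then exactly two or four of the coefficients in \eqref{eq:hyp} are $3$-adic units, while the right-hand side is divisible by $3$. As in the previous remark, $S(\Z_3)=\emptyset$. If $n$ is odd and $\|P_1\|_2=\|P_2\|_2$, then all four coefficients in \eqref{eq:hyp} are $2$-adic units and the right-hand side is even. This forces $F(x)$ to be even, so $S(\Z_2)=\emptyset$. If no pair of points satisfies these two conditions, or if $E(\Q)$ is trivial, a different construction is needed.
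\end{rem}

\end{document}
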